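\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dom}{dom}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
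\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\He}{\mathsf H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\Idiag}{\mathcal I_{\rm diag}}
\newcommand{\Isplit}{\mathcal I_{\rm split}}
\newcommand{\fd}{\mathfrak d}

\title{Two-sided information bounds for stochastic evolution equations observed under noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the Hellinger distance between the laws of two linear stochastic evolution equations whose solutions are observed in white noise. The answer is an explicit integral of Hilbert-Schmidt norms of resolvents. If the whole state is measured, it holds for arbitrary generators of strongly continuous semigroups, every noise level and every time horizon. For contraction semigroups the constants are then absolute. A class of smoothing observation operators is covered as well. Pasemann and Rei\ss{} had proved an upper bound for normal sectorial generators. We recover it, show that it is sharp for such generators, and find the correction needed without sectoriality. As an application we decide exactly when their minimax lower bound for a transport coefficient under small diffusivity is attainable. Counterexamples show that the integral cannot be simplified in the obvious ways and that a condition on the observation operator is needed.
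\end{abstract}

\section{Introduction}

Quantities which diffuse, drift and react in a random environment are often modelled by a stochastic partial differential equation (SPDE) with drift operator
\begin{equation}\label{EqD}
D_\theta f=\nabla\cdot\big(c^{(2)}_\theta\nabla f+c^{(1)}_\theta f\big)+c^{(0)}_\theta f ,
\end{equation}
and the data usually carry measurement errors. In abstract form we observe
\begin{equation}\label{EqY}
dY_t=BX_t\,dt+\eps\,dV_t\quad\text{with}\quad dX_t=A_\theta X_t\,dt+dW_t,\quad X_0=0,\quad t\in[0,T].
\end{equation}
Here $V,W$ are independent cylindrical Brownian motions on a real separable Hilbert space $H$, the operator $B$ is bounded and $A_\theta$ generates a strongly continuous semigroup. How well two generators $A_0,A_1$ can be told apart is governed by the Hellinger distance $\He(\PP_0,\PP_1)$ between the observation laws. Our aim is to read it off from the generators.

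Without measurement noise, equivalence of the laws was studied by \citet{Peszat} and \citet{HR}, and minimax lower bounds under local measurements are due to \citet{ATW}. Partially observed systems in finite dimensions are treated by filtering methods as $T\to\infty$, see \citet{Kut} and recently \citet{GG}. The work closest to ours is \citet{PR}. Its main result, Theorem 3.9, bounds $\He^2$ from above by weighted Hilbert-Schmidt norms of $A_1-A_0$. The generators there must be normal, must have a common domain and must satisfy $\dom(A_j)=\dom(\Re A_j)$, and $B$ enters through majorants which commute with them. Normality fails for \eqref{EqD} with a general transport term, and the domain condition excludes pure transport. No converse inequality is given.

We remove the three assumptions on the generators and prove the converse. Suppose $\norm{e^{tA_j}}\le Me^{\gamma t}$ and put
\[ G_j(z)=(z-A_j)^{-1},\qquad F_j(z,w)=\eps^2\Id+BG_j(z)G_j(w)^\ast B^\ast. \]
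Our main result, Theorem \ref{ThmMain}, states that
\begin{equation}\label{EqIntro}
\He^2(\PP_0,\PP_1)\thicksim 1\wedge\iint\frac{\norm{F_0(z,z)^{-1/2}\big(F_1(z,w)-F_0(z,w)\big)F_1(w,w)^{-1/2}}_{HS}^2}{\abs{z+\bar w}^2}\,\abs{dz}\,\abs{dw},
\end{equation}
where $z,w$ run through the line $\gamma+T^{-1}+i\R$. The laws are equivalent if and only if the integral is finite. For $B=\Id$ nothing else is assumed, and the constants depend only on $M$ and $\gamma T$. For other $B$ we need a compatibility condition (C), which is weaker than commutation. It holds for \eqref{EqD} with bounded measurable, uniformly elliptic coefficients and $B=(\Id-\Delta)^{-\beta}$, $\beta\in[0,1/2]$.

One would like to have \eqref{EqIntro} for all $B$. This is false, and both inequalities can fail. For analytic semigroups, however, the upper bound holds for every $B$, and the lower bound holds after averaging over time horizons. Table \ref{Tab} gives an overview.

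\begin{table}[ht]\centering
\begin{tabular}{|l|l|l|}\hline
generators & operator $B$ & result for $\He^2$\\\hline
arbitrary & $\Id$, or compatible & two-sided, Theorem \ref{ThmMain}(a)\\
analytic & arbitrary & upper bound and averaged converse, Theorem \ref{ThmMain}(b)\\
nearly normal & commuting & two-sided, single integral, Theorem \ref{ThmSingle}\\
normal & commuting & two-sided, closed form, Corollary \ref{CorNormal}\\
regular elliptic & $\Id$ & two-sided, closed form, Proposition \ref{PropElliptic}\\\hline
\end{tabular}
\caption{Bounds for different classes of models.}\label{Tab}
\end{table}

From \citet{PR} we take the symmetric Hilbert-Schmidt functional of the covariances, the use of majorants of $B$ and the splitting of the covariance difference into two terms. The double integral is in the spirit of the equivalence criterion for stationary Gaussian processes in \citet[Chapter III]{IR}. Restricting its numerator to the diagonal gives a functional of the type introduced by \citet{Whittle}. Functional calculus is not available to us. It is replaced by a reflection in time for the upper bound and by an observability inequality for the lower bound.

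Section \ref{SecHell} treats cylindrical Gaussian measures, and Section \ref{SecSEE} proves \eqref{EqIntro}. Section \ref{SecSingle} reduces the double integral to a single one and compares the outcome with \citet{PR}. Section \ref{SecEx} contains the applications and the counterexamples. Notation is collected in Appendix \ref{SecNot}, and the longer proofs are given in Appendix \ref{SecProofs}.

\section{Hellinger bounds for cylindrical Gaussian measures}\label{SecHell}

Let $\mathfrak b$ be a sesquilinear form on the product of two spaces with Hilbertian seminorms. We put
\[ \norm{\mathfrak b}_{HS}^2=\sup\sum_{k,l}\abs{\mathfrak b(x_k,y_l)}^2\in[0,\infty], \]
the supremum being taken over finite families $(x_k)$ and $(y_l)$ with Gram matrices $\preccurlyeq\Id$. On Hilbert spaces this is the usual Hilbert-Schmidt norm of the operator representing $\mathfrak b$. The definition gives
\begin{equation}\label{EqIdeal}
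\norm{\mathfrak b(U_0\,\cdot,U_1\,\cdot)}_{HS}\le\norm{U_0}\norm{U_1}\norm{\mathfrak b}_{HS}
\end{equation}
for linear maps $U_0,U_1$, as well as the triangle inequality for pointwise convergent series and integrals of forms. If the seminorms decrease pointwise, then $\norm{\mathfrak b}_{HS}$ increases to its value for the limiting seminorms.

Write $\rho=1-\He^2/2$ for the Hellinger affinity. The next result is a quantitative form of the Feldman-H\'ajek theorem and is essentially known, compare \citet{DMR} and \citet[Prop.~2.3]{PR}.

\begin{proposition}\label{PropHell}
Let $\PP_j={\cal N}_{cyl}(0,Q_j)$, $j=0,1$, on a separable Hilbert space. Let $\cJ$ be the squared Hilbert-Schmidt norm of $\sca{g}{(Q_1-Q_0)h}$ for the seminorms $\norm{Q_0^{1/2}g}$ and $\norm{Q_1^{1/2}h}$. Then
\[ e^{-\cJ/16}\le\rho\le(1+\cJ/4)^{-1/4},\qquad \tfrac1{10}(1\wedge\cJ)\le\He^2\le\tfrac18\cJ. \]
The laws are equivalent if $\cJ<\infty$ and singular otherwise.
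\end{proposition}

\begin{proof}
Consider finite dimension first. If the kernels of $Q_0$ and $Q_1$ differ, then $\rho=0$ and $\cJ=\infty$. Otherwise factor out the kernel and diagonalise simultaneously, with variance ratios $\tau_k$. For $j_k=(\tau_k-1)^2/\tau_k$ we obtain $\cJ=\sum_kj_k$ and $\rho=\prod_k(1+j_k/4)^{-1/4}$, which yields the bounds on $\rho$.

In general take increasing finite-dimensional subspaces with dense union. Along them the affinities decrease to $\rho$ by martingale convergence, and the squared Hilbert-Schmidt norms increase to $\cJ$. The bounds on $\He^2$ follow by concavity and $2-2(5/4)^{-1/4}>1/10$. The last claim follows because two Gaussian laws are either equivalent or singular \citep[Thm.~2.7.2]{Bog}.
\end{proof}

\section{Stochastic evolution equations under noise}\label{SecSEE}

Let $T>0$ and $\eps\ge0$. Let $A_0,A_1$ be any generators of strongly continuous semigroups, and choose $M\ge1$, $\gamma\ge0$ with
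\begin{equation}\label{EqM}
\norm{e^{tA_j}}\le Me^{\gamma t},\qquad t\ge0,\ j=0,1.
\end{equation}
Constants in $\lesssim$ and $\thicksim$ depend only on $M$ and $\gamma T$, unless stated otherwise. We set
\[ \sigma=\gamma+\tfrac1T,\qquad s_1=\gamma+\tfrac1{2T},\qquad s_2=\gamma+\tfrac1{4T}. \]
The variables $z,w$ always lie on the line $\sigma+i\R$. Let $L^2_s$ denote the $L^2$-space with weight $e^{2st}$, and put
\[ S_jf(t)=\int_0^te^{(t-t')A_j}f(t')\,dt',\qquad S_j^\ast g(t)=\int_t^\infty e^{(t'-t)A_j^\ast}g(t')\,dt'. \]
For $s>\gamma$, Young's inequality shows that $S_j^\ast$ has norm at most $M/(s-\gamma)$ on $L^2_s(\R)$ and on $L^2_s(\R_+)$. The observations \eqref{EqY} are the variables
\[ \eps\int_0^T\sca{g}{dV}+\int_0^T\sca{S_j^\ast B^\ast g}{dW},\qquad g\in L^2([0,T];H), \]
so that $\PP_j={\cal N}_{cyl}(0,Q_j)$ with $Q_j=\eps^2\Id+BS_jS_j^\ast B^\ast$.

In order to include majorants of $B$ which depend on the parameter, we work with two bounded operators $B_0,B_1$. Define
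\begin{gather*}
\cV_jg=(\eps g,S_j^\ast B_j^\ast g),\qquad \norm g_j=\norm{\cV_jg}_{L^2(\R_+)},\qquad \norm g_{j,s}=\norm{\cV_jg}_{L^2_s(\R_+)},\\
\Gamma(g,h)=\sca{S_1^\ast B_0^\ast g}{S_1^\ast B_1^\ast h}_{L^2(\R_+)}-\sca{S_0^\ast B_0^\ast g}{S_0^\ast B_1^\ast h}_{L^2(\R_+)}.
\end{gather*}
Let $\cJ_T$ be the squared Hilbert-Schmidt norm of $\Gamma$ on functions supported in $[0,T]$, for $\norm\cdot_0$ and $\norm\cdot_1$. If $B_0=B_1=B$, this is the quantity $\cJ$ of Proposition \ref{PropHell}. Let $\cJ^{s}$ be the squared Hilbert-Schmidt norm of $\Gamma$ on $L^2_s(\R_+)$, for $\norm\cdot_{0,s}$ and $\norm\cdot_{1,s}$.

For $\eps>0$ put
\begin{gather*}
G_j(z)=(z-A_j)^{-1},\qquad F_j(z)=\eps^2\Id+B_jG_j(z)G_j(z)^\ast B_j^\ast,\qquad N_j(z)=F_j(z)^{-1/2}B_j,\\
K(z,w)=G_1(z)G_1(w)^\ast-G_0(z)G_0(w)^\ast,
\end{gather*}
and introduce the three functionals
\begin{align*}
\cI&=\iint\frac{\norm{N_0(z)K(z,w)N_1(w)^\ast}_{HS}^2}{\abs{z+\bar w}^2}\,\abs{dz}\,\abs{dw},\\
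\Idiag&=T\int\norm{N_0(z)K(z,z)N_1(z)^\ast}_{HS}^2\,\abs{dz},\\
\Isplit&=T\int\Big(\norm{N_0(G_1-G_0)G_1^\ast N_1^\ast}_{HS}^2+\norm{N_1(G_1-G_0)G_0^\ast N_0^\ast}_{HS}^2\Big)(z)\,\abs{dz}.
\end{align*}
For bounded $L$, the number $\norm{N_0(z)LN_1(w)^\ast}_{HS}$ is the Hilbert-Schmidt norm of the form $\sca{B_0^\ast x}{LB_1^\ast y}$ for the norms $\norm{F_0(z)^{1/2}x}$ and $\norm{F_1(w)^{1/2}y}$. The functionals therefore increase as $\eps\downarrow0$, and for $\eps=0$ we define them as the limits. Also $\cJ_T$ increases to its value at $\eps=0$. Since no constant below depends on $\eps$, \emph{we assume $\eps>0$ in all proofs}.

\begin{lemma}\label{LemMono}
Suppose $\norm{B_jx}\le c\norm{B_j'x}$ for all $x$ and $j=0,1$, with $c\ge1$. Then each of $\cJ_T,\cI,\Idiag,\Isplit$ for $(B_0,B_1)$ is at most $c^4$ times its value for $(B_0',B_1')$.
\end{lemma}

\begin{proof}
We can write $B_j=L_jB_j'$ with $\norm{L_j}\le c$. In obvious notation $\Gamma(g,h)=\Gamma'(L_0^\ast g,L_1^\ast h)$ and $\norm{L_j^\ast g}_j'\le c\norm g_j$, so \eqref{EqIdeal} applies. The same argument works for the integrands of the three functionals.
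\end{proof}

\begin{definition}
For a generator $A$ satisfying \eqref{EqM} and a bounded operator $B$ we consider the following conditions.
\begin{itemize}
\item[(P)] \emph{Parabolicity:} $\norm{(\zeta-\gamma)(\zeta-A)^{-1}}\le M$ for $\Re\zeta>\gamma$.
\item[(B)] \emph{Boundedness under $B$:} $\norm{Be^{tA}x}\le Me^{\gamma t}\norm{Bx}$ for $t\ge0$, $x\in H$.
\item[(C)] \emph{Compatibility:} (B) holds for $A$ and for $A^\ast$, and there is a bounded operator $Z$ commuting with all $e^{tA}$ such that
\[ \Re\sca x{Zx}\ge\norm{Bx}^2,\qquad \abs{\sca y{Zx}}\le M\norm{Bx}\norm{By},\qquad x,y\in H. \]
\end{itemize}
\end{definition}

\begin{example}\label{ExC}\
\begin{enumerate}
\item For $B=\Id$ every generator satisfies (C), with $Z=\Id$. If $B\succcurlyeq0$ commutes with the semigroup, take $Z=B^2$. Up to enlarging $M$, condition (C) is preserved when $\norm{Bx}$ is replaced by an equivalent seminorm.
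\item Let $\Lambda\succcurlyeq\Id$ be selfadjoint and $B=\Lambda^{-\beta}$ with $\beta\in(0,1/2]$. Let $\gamma-A$ be associated with a bounded coercive form on $\dom(\Lambda^{1/2})$, not necessarily symmetric. Then (P) and (C) hold, with $M$ depending on $\beta$ and the constants of the form.

Indeed, $A-\gamma$ and its adjoint generate bounded analytic semigroups on $H$ and on the dual of $\dom(\Lambda^{1/2})$ \citep[Section 3.6]{Tanabe}. This gives (P) and, by interpolation, (B) for $A$ and $A^\ast$. By the Lax-Milgram lemma, $L_t=(t+\gamma-A)^{-1}$ satisfies uniformly in $t\ge0$
\[ \Re\sca x{L_tx}\gtrsim\norm{(t+\Lambda)^{-1/2}x}^2,\qquad \abs{\sca y{L_tx}}\lesssim\norm{(t+\Lambda)^{-1/2}x}\norm{(t+\Lambda)^{-1/2}y}. \]
Take for $Z$ a multiple of $L_0$ if $\beta=1/2$, and of $\int_0^\infty t^{-2\beta}L_t\,dt$ otherwise. This covers \eqref{EqD} with bounded measurable, uniformly elliptic coefficients.
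\end{enumerate}
\end{example}

The link between $\Gamma$ and the resolvents comes from exponential test functions. For $g(t)=e^{-\bar zt}x$ and $h(t)=e^{-\bar wt}y$ we have
\begin{equation}\label{EqExp}
\cV_0g(t)=e^{-\bar zt}\big(\eps x,G_0(z)^\ast B_0^\ast x\big),\qquad \Gamma(g,h)=\frac{\sca{B_0^\ast x}{K(z,w)B_1^\ast y}}{z+\bar w},
\end{equation}
and the vector in the first formula has norm $\norm{F_0(z)^{1/2}x}$.

\begin{lemma}\label{LemKernel}
For all $B_0,B_1$ we have $\cI+\Idiag\lesssim\cJ^{s_1}$.
\end{lemma}

\begin{proof}
Let $\cJ^{s_1}<\infty$. The map $g\mapsto e^{s_1t}\cV_jg$ is an isometry for $\norm\cdot_{j,s_1}$ into $L^2(\R_+;H^2)$. Hence there is an operator-valued kernel $m$ on $\R_+^2$ with $\iint\norm m_{HS}^2=\cJ^{s_1}$ and
\[ \Gamma(g,h)=\iint e^{s_1(t+t')}\sca{\cV_0g(t)}{m(t,t')\cV_1h(t')}\,dt\,dt'. \]
By \eqref{EqExp} and \eqref{EqIdeal},
\[ \frac{\norm{N_0(z)K(z,w)N_1(w)^\ast}_{HS}}{\abs{z+\bar w}}\le\norm{\hat m(z,w)}_{HS},\qquad \hat m(z,w)=\iint e^{-(z-s_1)t-(\bar w-s_1)t'}m(t,t')\,dt\,dt'. \]
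Plancherel's theorem gives $\cI\le4\pi^2\cJ^{s_1}$.

On the diagonal, $\omega\mapsto\hat m(\sigma+i\omega,\sigma+i\omega)$ is the Fourier transform of
\[ a\mapsto\int e^{-(2t+a)/(2T)}m(t+a,t)\,dt. \]
By the Cauchy-Schwarz inequality the squared norm of this integral is at most $\frac T2\int\norm{m(t+a,t)}_{HS}^2dt$. Thus $\Idiag\le4\pi(\sigma T)^2\cJ^{s_1}$.
\end{proof}

For the opposite direction, test functions have to be continued to negative times without much increase in norm.

\begin{proposition}\label{PropExt}
Let $(A_j,B_j)$ satisfy (P) or (B), and let $s>\gamma$. There is a linear map $\mathcal E:L^2_s(\R_+)\to L^2_s(\R)$ with $\mathcal Eg=g$ on $\R_+$ and
\[ \norm{\cV_j\mathcal Eg}_{L^2_s(\R)}\le(2M+2)\norm g_{j,s}. \]
\end{proposition}

\begin{proof} See Section \ref{SecProofSEE}.\end{proof}

The next result says that, after discounting, the time after $T$ adds at most a constant factor of information.

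\begin{proposition}\label{PropLoc}
If both pairs $(A_j,B_j)$ satisfy (C), then $\cJ^{s_1}\lesssim\cJ_T$.
\end{proposition}

\begin{proof} See Section \ref{SecProofSEE}.\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{ThmMain}
Let $A_0,A_1$ satisfy \eqref{EqM}, and let $T>0$, $\eps\ge0$.
\begin{enumerate}
\item If both pairs $(A_j,B_j)$ satisfy (C), then $\cJ_T\thicksim\cI$. In particular, if $B_0=B_1=B$, then
\[ \He^2(\PP_0,\PP_1)\thicksim1\wedge\cI, \]
and the laws are equivalent for $\cI<\infty$ and singular for $\cI=\infty$. For $B=\Id$ this holds for all generators.
\item If each pair $(A_j,B_j)$ satisfies (P) or (B), then
\[ \cJ_T\lesssim\cI\lesssim\sum_{n\ge1}e^{-n/4}\cJ_{nT}. \]
\item For an arbitrary observation operator $B$ we have $\He^2(\PP_0,\PP_1)\lesssim\cI$ whenever $B_j^\ast B_j\succcurlyeq B^\ast B$ and the pairs are as in (b). We have $\He^2(\PP_0,\PP_1)\gtrsim1\wedge\cI$ whenever $B_j^\ast B_j\preccurlyeq B^\ast B$ and the pairs are as in (a).
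\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the first inequality in (b), assuming $\cI<\infty$. Write $g\in L^2_\sigma(\R)$ as $g(t)=\frac1{2\pi}\int e^{-\bar zt}\hat g(z)\abs{dz}$. Plancherel's theorem gives
\[ \norm{\cV_jg}_{L^2_\sigma(\R)}^2=\frac1{2\pi}\int\norm{F_j(z)^{1/2}\hat g(z)}^2\abs{dz}. \]
For integrable $\hat g$, the representation of $g|_{\R_+}$ is a Bochner integral in $L^2_{s_1}(\R_+)$, on which $\Gamma$ is bounded. So \eqref{EqExp} and density yield
\[ \Gamma(g|_{\R_+},h|_{\R_+})=\frac1{4\pi^2}\iint\frac{\sca{B_0^\ast\hat g(z)}{K(z,w)B_1^\ast\hat h(w)}}{z+\bar w}\,\abs{dz}\,\abs{dw}. \]
This form has squared Hilbert-Schmidt norm $\cI/(4\pi^2)$ for the norms $\norm{\cV_j\,\cdot}_{L^2_\sigma(\R)}$. If $g$ is supported in $[0,T]$, then $\cV_jg$ vanishes after $T$ and $\norm g_{j,\sigma}\le e^{\sigma T}\norm g_j$. Composing the form with the extensions of Proposition \ref{PropExt}, we obtain from \eqref{EqIdeal}
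\[ \cJ_T\le(2M+2)^4e^{4\sigma T}\cI/(4\pi^2). \]

For the second inequality in (b), apply Proposition \ref{PropExt} with weight $s_2$ at time $nT$ instead of time $0$. This gives linear maps $\mathcal E_n^j$, with $\mathcal E_0^j=\Id$, such that $\mathcal E_n^jg=g$ on $[nT,\infty)$ and
\[ \norm{\mathcal E_n^jg}_{j,s_2}\lesssim\norm{\cV_jg}_{L^2_{s_2}([nT,\infty))}\le e^{-n/4}\norm g_{j,s_1}. \]
Hence $g=\sum_{n\ge1}(\mathcal E^j_{n-1}-\mathcal E^j_n)g$ in $L^2_{s_2}(\R_+)$. The $n$-th term is supported in $[0,nT]$, and its $\norm\cdot_j$-norm is $\lesssim e^{-n/4}\norm g_{j,s_1}$. Expanding both arguments of $\Gamma$ gives
\[ (\cJ^{s_1})^{1/2}\lesssim\sum_{m,n\ge1}e^{-(m+n)/4}\cJ_{(m\vee n)T}^{1/2}\lesssim\sum_{n\ge1}e^{-n/4}\cJ_{nT}^{1/2}. \]
Now use the Cauchy-Schwarz inequality and Lemma \ref{LemKernel}.

Condition (C) contains (B). So (a) follows from (b), Lemma \ref{LemKernel} and Propositions \ref{PropLoc} and \ref{PropHell}. Part (c) then follows from Lemma \ref{LemMono}.
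\end{proof}

\section{Reduction to a single integral}\label{SecSingle}

We call $A_j$ \emph{nearly normal} if $\dom(A_j)=\dom(A_j^\ast)$ and
\begin{equation}\label{EqN}
M^{-1}\norm{(z-A_j)x}\le\norm{(z-A_j)^\ast x}\le M\norm{(z-A_j)x},\qquad \Re z=\sigma,\ x\in\dom(A_j).
\end{equation}
All normal generators are nearly normal, and so are the elliptic operators of Section \ref{SecElliptic}.

\begin{theorem}\label{ThmSingle}\
\begin{enumerate}
\item If both pairs $(A_j,B_j)$ satisfy (B), then $\cJ_T\lesssim\Isplit$. If both satisfy (C), then also $\Idiag\lesssim\cJ_T$.
\item If each $A_j$ is nearly normal and $B_j\succcurlyeq0$ commutes with $(e^{tA_j})_{t\ge0}$, then
\[ \Idiag\thicksim\cJ_T\thicksim\Isplit. \]
\end{enumerate}
\end{theorem}

\begin{proof}
The second claim in (a) combines Lemma \ref{LemKernel} and Proposition \ref{PropLoc}. For the first claim we show $\cI\lesssim\Isplit$. Split
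\[ K(z,w)=(G_1(z)-G_0(z))G_1(w)^\ast+G_0(z)(G_1(w)-G_0(w))^\ast. \]
In the first term we integrate over $w$, and in the second over $z$. Expanding the Hilbert-Schmidt norms in an orthonormal basis, it suffices to prove for either pair, with the index dropped,
\begin{equation}\label{EqPoisson}
\int\frac{\norm{N(w)G(w)x}^2}{\abs{z+\bar w}^2}\,\abs{dw}\lesssim T\norm{N(z)G(z)x}^2,\qquad x\in H.
\end{equation}
The least squares formula gives
\[ \norm{N(w)G(w)x}^2=\min_{u\in H}\big(\norm u^2+\eps^{-2}\norm{BG(w)(x-u)}^2\big). \]
Use for every $w$ the minimiser $u$ at $z$, and put $\xi=G(z)(x-u)$. Then $G(w)(x-u)=\xi+(z-w)G(w)\xi$. Moreover, $\abs{z-w}\le\abs{z+\bar w}$ and $\int\abs{z+\bar w}^{-2}\abs{dw}\le\pi T/2$. By Plancherel's theorem and (B),
\[ \int\norm{BG(w)\xi}^2\abs{dw}=2\pi\int_0^\infty e^{-2\sigma t}\norm{Be^{tA}\xi}^2dt\le\pi M^2T\norm{B\xi}^2. \]
These facts prove \eqref{EqPoisson}. Part (b) follows from (a) and the inequality $\Isplit\lesssim\Idiag$, which is proved in Section \ref{SecProofSingle}.
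\end{proof}

For normal generators the last integration can be carried out. Let $B_j\succcurlyeq0$ commute with the normal operator $A_j$. Let $E_j$ be the joint spectral measure of $(A_j,B_j)$, restricted to points $(a_j,b_j)\in\C\times(0,\infty)$. For relatively compact Borel sets $\Omega_0,\Omega_1$ in this space consider the bounded operator
\[ D_\Omega=E_0(\Omega_0)A_1E_1(\Omega_1)-A_0E_0(\Omega_0)E_1(\Omega_1), \]
which is a block of $A_1-A_0$. If all blocks are Hilbert-Schmidt operators, then $\mu(\Omega_0\times\Omega_1)=\norm{D_\Omega}_{HS}^2$ extends to a measure. This holds because left multiplication by $E_0$ and right multiplication by $E_1$ generate a spectral measure on the Hilbert-Schmidt class \citep{BS}. For orthonormal bases of joint eigenvectors $(e_k^0)$ and $(e_l^1)$, the measure $\mu$ has atoms of size $\abs{a_{1,l}-a_{0,k}}^2\abs{\sca{e_k^0}{e_l^1}}^2$.

\begin{corollary}\label{CorNormal}
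In this setting $\cJ_T=\infty$ if some block is not a Hilbert-Schmidt operator. Otherwise, with $r_j=\sigma-\Re a_j$,
\[ \cJ_T\thicksim T\int(u_{01}+u_{10})\,d\mu,\qquad u_{jk}=\frac1{r_j\,\big(1+\eps^2b_j^{-2}r_j^2\big)\big(1+\eps^2b_k^{-2}(r_k^2+\abs{a_1-a_0}^2)\big)}. \]
The constants depend only on $\gamma T$.
\end{corollary}

\begin{proof} See Section \ref{SecProofSingle}.\end{proof}

\begin{remark}\label{RemComp}
Let $\gamma=0$, so that $r_j\thicksim\abs{\Re a_j}\vee T^{-1}$, and let $B_j$ be the commuting majorants of \citet[Thm.~3.9]{PR}. Up to absolute constants, their bound is the expression in Corollary \ref{CorNormal} with the term $\abs{a_1-a_0}^2$ deleted. So Corollary \ref{CorNormal} and Lemma \ref{LemMono} imply it, without any domain condition. Their bound for $\gamma>0$ follows in the same way, up to a factor depending on $\gamma T$.

If $\abs{\Im a_j}\le Cr_j$ on the spectra, then $\abs{a_1-a_0}\lesssim r_0\vee r_1$. For $r_j\le r_k$ the extra term is then negligible in $u_{jk}$, and after its deletion $u_{jk}\ge u_{kj}$. Hence, with constants depending on $C$, their bound is sharp whenever $\norm{B_jx}\thicksim\norm{Bx}$.

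Without a uniform sector it is not sharp. Take $H=\R^2$, $T=\eps=1$, $B=b\Id$, $A_0=0$ and $A_1$ skew-symmetric with eigenvalues $\pm i\delta$, where $b\le1\le\delta$. Their bound has order $\delta^2b^4$, whereas $\He^2\thicksim b^4$.
\end{remark}

\section{Fundamental examples}\label{SecEx}

\subsection{Non-normal elliptic operators}\label{SecElliptic}

Let $\Lambda$ be selfadjoint with an orthonormal eigenbasis $(e_k)$ and eigenvalues $\lambda_k\ge1$. We assume that, with equal domains and up to the factor $M$,
\begin{equation}\label{EqReg}
\norm{A_jx}\thicksim\norm{A_j^\ast x}\thicksim\norm{\Lambda x},\qquad\norm{A_j^2x}\thicksim\norm{\Lambda^2x}.
\end{equation}
By elliptic regularity, (P) and \eqref{EqReg} hold with $\Lambda=\Id-\Delta$ for all coercive operators \eqref{EqD} on the torus with $C^3$-coefficients.

\begin{proposition}\label{PropElliptic}
Let $B=\Id$, $\gamma=0$ and $T\ge1$, and assume (P) and \eqref{EqReg} for both generators. Then
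\[ \He^2(\PP_0,\PP_1)\thicksim1\wedge T\sum_{k,l}\frac{\abs{\sca{e_k}{(A_1-A_0)e_l}}^2}{\lambda_l(1+\eps\lambda_l)^2(1+\eps\lambda_k)(1+\eps\lambda_k+\eps\lambda_l)}. \]
\end{proposition}

\begin{proof}
For $\Re\zeta>0$, condition (P) gives $\norm{(\zeta-A_j)x}\thicksim\abs\zeta\norm x+\norm{A_jx}$, and the same holds for $A_j^\ast$. So the generators are nearly normal and $\cJ_T\thicksim\Isplit$. Using this equivalence twice we also get
\[ \norm{(\zeta-A_j)(z-A_j)y}\thicksim\norm{(\abs\zeta+\Lambda)(\abs z+\Lambda)y}. \]
Let $\zeta=z+\eps^{-1}$. By Step 2 in Section \ref{SecProofSingle}, the first norm in $\Isplit$ is comparable to the Hilbert-Schmidt norm of $\sca x{(A_1-A_0)y}$ for the norms $\eps\norm{(\zeta-A_0)x}$ and $\eps\norm{(\zeta-A_1)(z-A_1)y}$. The entry $(k,l)$ therefore receives the weight
\[ T\int_\R\frac{d\omega}{(1+\eps\abs\omega+\eps\lambda_k)^2(1+\eps\abs\omega+\eps\lambda_l)^2(\abs\omega+\lambda_l)^2}\thicksim\frac{T\,\big(\lambda_l\wedge(\eps^{-1}+\lambda_k)\big)}{(1+\eps\lambda_k)^2(1+\eps\lambda_l)^2\lambda_l^2}, \]
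which has the asserted order. The second term of $\Isplit$ gives the same sum.
\end{proof}

\subsection{Parameter in the transport term}

On the $d$-dimensional torus let $A_\theta=\nu\Delta+\theta\partial_\xi$ and $B=(\Id-\Delta)^{-\beta}$. Here $\xi\ne0$, $\beta\ge0$, $d<8+8\beta$, $\nu,\eps\in(0,1]$ and $T\ge1$. The parameter $\theta$ ranges over a fixed compact interval $\Theta$ of positive length. \citet[Props.~5.4 and 5.5]{PR} prove the minimax lower bound
\[ v=T^{-1/2}\nu^{(d+2+2\beta)/(4+4\beta)}\eps^{d/(4+4\beta)}. \]
They attain it for $\nu\gtrsim\eps^{1/(1+2\beta)}$ and leave the case of smaller diffusivity open. The answer depends on
\[ q=T\nu^{\beta/(1+\beta)}\eps^{-1/(1+\beta)}. \]
In this subsection constants may depend on $d,\beta,\xi,\Theta$ and on $q_0$ below.

\begin{proposition}\label{PropTransport}\
\begin{enumerate}
\item If $q\ge q_0>0$, then a maximum likelihood estimator satisfies
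\[ \sup_{\theta\in\Theta}\PP_\theta(\abs{\hat\theta-\theta}\ge Rv)\lesssim R^{-1},\qquad R\ge1. \]
So $v$ is the minimax rate. For $\beta=0$ we always have $q\ge1$, and the rate is $T^{-1/2}\nu^{(d+2)/4}\eps^{d/4}$ for all $\nu,\eps,T$.
\item If $q\to0$, then no estimator has an error of order $v$ in probability, uniformly over $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L=(\nu\eps)^{-1/(2+2\beta)}\ge1$, so that $v^{-2}=TL^d/\nu$ and $q=T\nu L^2$. Let $u=\abs{\theta_1-\theta_0}/v$. The observations on different pairs $\pm\ell$ of Fourier modes are independent. By Corollary \ref{CorNormal} such a pair contributes
\[ \cJ^{(\ell)}\thicksim\frac{T\delta_\ell^2}{r_\ell(1+\eps^2b_\ell^{-2}r_\ell^2)(1+\eps^2b_\ell^{-2}(r_\ell^2+\delta_\ell^2))} \]
to $\cJ_T$, where $r_\ell\thicksim T^{-1}+\nu\abs\ell^2$, $b_\ell\thicksim\abs\ell^{-2\beta}$ and $\delta_\ell\thicksim uv\abs{\sca\xi\ell}$ for $\ell\ne0$. Choose $\eta\in(0,1]$ with $2\eta<8+8\beta-d$. Then
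\begin{equation}\label{EqLip}
\He^2\lesssim\cJ_T\lesssim u^2L^{-d}\sum_{\ell\ne0}\frac{1\wedge q\abs{\ell/L}^2}{(1+\abs{\ell/L})^{8+8\beta}}\lesssim(1\wedge q)^\eta u^2.
\end{equation}
If $q\to0$, then $\nu\to0$ and $v\to0$. For every fixed $u$ there are thus two parameters at distance $uv$ with $\He\to0$, which proves (b).

Now let $q\ge q_0$. For a large constant $C$ there are at least $8L^d$ modes with $\sca\xi\ell\ge L$ and $\abs\ell\le CL$. For these modes $r_\ell\thicksim b_\ell/\eps\thicksim\nu L^2$, whence $\cJ^{(\ell)}\thicksim(u^2L^{-d})\wedge q$. Affinities multiply under independence, so Proposition \ref{PropHell} gives, for some $c>0$,
\[ \rho\le(1+cu^2L^{-d})^{-2L^d}+(1+cq)^{-2L^d}. \]
The first term is at most $(1+cu^2)^{-2}$ by Bernoulli's inequality. The second is at most $(cq)^{-2}(1+cq_0)^{-2(L^d-1)}$. This is $\lesssim v^4$ because $v^{-2}\le qL^{d+2+4\beta}$. Since $uv\lesssim1$, we obtain $\rho\lesssim u^{-4}$.

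We conclude along the lines of \citet[Section I.5]{IH}. By \eqref{EqLip} all laws are equivalent, and the root densities $\sqrt{p_\theta}$ form a Lipschitz curve in $L^2$. Choose a version which is absolutely continuous in $\theta$, and let $\hat\theta$ be its smallest maximiser. Under $\PP_\theta$ the process $\zeta(u)=(p_{\theta+uv}/p_\theta)^{1/2}$ satisfies $\E\zeta^2=1$, $\E(\zeta')^2\lesssim1$ almost everywhere, and $\E\zeta(u)\lesssim u^{-4}$. By the Cauchy-Schwarz inequality,
\[ \PP_\theta(\hat\theta\ge\theta+Rv)\le\E\sup_{u\ge R}\zeta(u)^{3/2}\le\E\zeta(R)^{3/2}+\tfrac32\int_{u\ge R}\E\big[\zeta^{1/2}\abs{\zeta'}\big]du\lesssim R^{-1}. \]
The other tail is treated in the same way.
\end{proof}

\subsection{Limits of the theory}

\begin{proposition}\label{PropCounter}
There are families of models with $\gamma=0$, $M\le5$, $\eps=1$ and $B_0=B_1=B$ such that:
\begin{enumerate}
\item $B=\Id$ and $\Isplit/\cJ_T\to\infty$;
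\item $B=\Id$ and $\cJ_T/\Idiag\to\infty$;
\item (P) holds and $\cI/\cJ_T\to\infty$;
\item $\cI\to0$, while $\cJ_T$ is bounded away from zero.
\end{enumerate}
\end{proposition}

\begin{proof} See Section \ref{SecProofCounter}.\end{proof}

By (a) and (b), neither single integral can replace $\cI$ in Theorem \ref{ThmMain}(a). In particular, for non-normal generators the two terms of the splitting can cancel. By (c) and (d), neither half of \eqref{EqIntro} holds for all $B$. We do not claim that (C) is necessary, and we have no two-sided formula at a fixed horizon for general $B$.

\appendix

\section{Notation}\label{SecNot}

We write $a\lesssim b$ for $a\le Cb$, and $a\thicksim b$ if also $b\lesssim a$. Both sides may be infinite. Spaces and operators are complexified when needed, and scalar products are antilinear in the first argument. For selfadjoint operators $\preccurlyeq$ denotes the usual order. Functions on an interval are extended by zero, and $\abs{dz}$ is Lebesgue measure on $\sigma+i\R$. For densities $p_0,p_1$ we have $\He^2=\int(\sqrt{p_0}-\sqrt{p_1})^2$. The law ${\cal N}_{cyl}(0,Q)$ is that of a centred Gaussian process indexed by the Hilbert space, with covariance $\sca g{Qh}$.

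\section{Further proofs}\label{SecProofs}

\subsection{Proofs for Section \ref{SecSEE}}\label{SecProofSEE}

\begin{proof}[Proof of Proposition \ref{PropExt}]
Drop the index $j$. Replacing $A$ by $A-s$ and $g$ by $e^{st}g$, we may work without weight and with an exponentially stable semigroup. Then (B) gives $\norm{Be^{tA}x}\le M\norm{Bx}$, and (P) gives $\norm{\omega(i\omega-A)^{-1}}\le M$ for real $\omega$.

For $g_-\in L^2(\R_-)$ the function $\cV g_-$ vanishes on $\R_+$. These functions form a closed subspace of $L^2(\R_-;H^2)$ because $\eps>0$. Its orthogonal complement consists of the pairs $(v,u)$ with
\[ \eps v+Bx=0\ \text{ on }\R_-,\qquad\text{where } x(t)=\int_{-\infty}^te^{(t-t')A}u(t')\,dt'. \]
Given $g\in L^2(\R_+)$, let $(v,u)$ be the orthogonal projection of $(\cV g)|_{\R_-}$ onto this complement. Then $(v,u)=\cV(g+g_-)|_{\R_-}$ for a unique $g_-$, which is linear in $g$. Put $\mathcal Eg=g+g_-$ and $f=S^\ast B^\ast g$. On $\R_-$ we have $\cV g(t)=(0,e^{-tA^\ast}f(0))$, and hence
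\begin{equation}\label{EqTrace}
\norm v^2+\norm u^2=\sca{x(0)}{f(0)}=\int_0^\infty\sca{Be^{tA}x(0)}{g(t)}\,dt.
\end{equation}

We now reflect $x$ in time. We seek $\tilde u\in L^2(\R_+)$ such that $\tilde x(t)=e^{tA}x(0)+S\tilde u(t)$ satisfies
\[ \norm{B\tilde x}_{L^2(\R_+)}\le M\norm{Bx}_{L^2(\R_-)}=M\eps\norm v,\qquad\norm{\tilde u}\le(2M+1)\norm u. \]
Under (B) take $\tilde u(t)=-e^{2tA}u(-t)$. Then
\[ \tilde x(t)=\int_t^\infty e^{(t+t')A}u(-t')\,dt'=e^{2tA}x(-t), \]
and both bounds follow. Under (P), Plancherel's theorem shows that $x$ is a strong solution of $x'=Ax+u$ with $\norm{x'}\le M\norm u$. This is the maximal regularity argument of \citet{deSimon}. Take $\tilde u(t)=(u-2x')(-t)$, for which $\tilde x(t)=x(-t)$.

In both cases the right-hand side of \eqref{EqTrace} equals
\[ \sca{B\tilde x}g_{L^2(\R_+)}-\sca{\tilde u}f_{L^2(\R_+)}\le(2M+1)(\norm v^2+\norm u^2)^{1/2}\norm{\cV g}_{L^2(\R_+)}. \]
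Thus $\norm{\cV\mathcal Eg}_{L^2(\R_-)}\le(2M+1)\norm{\cV g}_{L^2(\R_+)}$. On $\R_+$ we have $\cV\mathcal Eg=\cV g$.
\end{proof}

Proposition \ref{PropLoc} rests on an observability inequality. Put $\tau=T/4$ and $\lambda=\tau/\eps$. For a pair $(A,B)$ define
\[ \abs x_\ast^2=\inf_{x=x'+x''}\big(\norm{x'}^2+\lambda^2\norm{Bx''}^2\big). \]

\begin{lemma}\label{LemObs}
Assume (C). For $\xi\in H$ and $y(t)=e^{(\tau-t)A^\ast}\xi$ we have
\[ \sqrt\tau\,\abs{y(0)}_\ast\lesssim N:=\sup\Big\{\Big|\int_0^\tau\sca y{S^\ast B^\ast h}\,dt\Big|\;:\;h\in L^2([0,\tau]),\ \norm{\cV h}_{L^2(\R_+)}\le1\Big\}. \]
\end{lemma}

\begin{proof}
Since $Z$ is bounded and accretive, $Z_\lambda=\lambda^2Z(\Id+\lambda^2Z)^{-1}$ is well defined. It commutes with the semigroup. We claim that for all $x,\tilde x\in H$
\begin{equation}\label{EqZ}
\Re\sca x{Z_\lambda x}\ge\abs x_\ast^2,\qquad\abs{\sca{\tilde x}{Z_\lambda x}}\le M^2\abs x_\ast\abs{\tilde x}_\ast.
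\end{equation}
Let $x''=(\Id+\lambda^2Z)^{-1}x$ and $x'=Z_\lambda x=\lambda^2Zx''$, so that $x=x'+x''$. Put $n(x)^2=\norm{x'}^2+\lambda^2\norm{Bx''}^2$. Then
\[ \Re\sca x{Z_\lambda x}=\norm{x'}^2+\lambda^2\Re\sca{x''}{Zx''}\ge n(x)^2\ge\abs x_\ast^2. \]
Decomposing $\tilde x$ arbitrarily and using (C) gives $\abs{\sca{\tilde x}{Z_\lambda x}}\le Mn(x)\abs{\tilde x}_\ast$. The choice $\tilde x=x$ shows $n(x)\le M\abs x_\ast$, and \eqref{EqZ} follows.

By the Riesz representation theorem there is $(v,u)\in L^2([0,\tau];H^2)$ of norm $N$ with $BSy=\eps v+BSu$ on $[0,\tau]$. The decomposition $Sy=Su+S(y-u)$ yields
\[ \int_0^\tau\abs{Sy(t)}_\ast^2\,dt\le\norm{Su}_{L^2([0,\tau])}^2+\tau^2\norm v^2\lesssim\tau^2N^2. \]
Because $e^{(t-t')A^\ast}y(t)=y(t')$, we have
\[ \phi(t):=\Re\sca{y(t)}{Z_\lambda Sy(t)}=\int_0^t\Re\sca{y(t')}{Z_\lambda y(t')}\,dt'. \]
By \eqref{EqZ} and (B) for $A^\ast$,
\[ \phi'(t)\ge\abs{y(t)}_\ast^2\gtrsim\abs{y(0)}_\ast^2,\qquad\phi(t)^2\le M^4\abs{Sy(t)}_\ast^2\,\phi'(t). \]
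We may assume $\abs{y(0)}_\ast>0$. The Cauchy-Schwarz inequality then gives
\[ \frac{\tau^2}4\le\int_{\tau/2}^\tau\frac{\phi^2}{\phi'}\,dt\int_{\tau/2}^\tau\frac{\phi'}{\phi^2}\,dt\lesssim\frac{\tau^2N^2}{\phi(\tau/2)}. \]
Hence $\tau\abs{y(0)}_\ast^2\lesssim\phi(\tau/2)\lesssim N^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLoc}]
For $n\ge0$ let $\chi_n(t)=(1-\abs{t/\tau-n})_+$, and let $I_n$ be its support in $\R_+$. Let $\mathcal G_n^j$ be the space of $g\in L^2(\R_+)$ for which $\cV_jg$ vanishes on $\R_+\setminus I_n$. Denote by $\Gamma_{mn}$ the Hilbert-Schmidt norm of $\Gamma$ on $\mathcal G_m^0\times\mathcal G_n^1$, for $\norm\cdot_0$ and $\norm\cdot_1$.

\emph{Step 1: cutting test functions.} Drop the index $j$. By (B) there is a strongly continuous family $L_t$, zero on the orthogonal complement of the range of $B$, with $L_tB=Be^{tA}$ and $\norm{L_t}\le Me^{\gamma t}$. For $g\in L^2_{s_1}(\R_+)$ put
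\[ \tilde g(t)=\int_t^\infty L_{t'-t}^\ast g(t')\,dt',\qquad g_n=\chi_ng-\chi_n'\tilde g. \]
Then $B^\ast\tilde g=S^\ast B^\ast g=:f$ and $\norm{\tilde g}_{L^2_{s_1}}\le2MT\norm g_{L^2_{s_1}}$. Fubini's theorem gives $S^\ast(\chi_n'f)=S^\ast(\chi_nB^\ast g)-\chi_nf$, that is, $S^\ast B^\ast g_n=\chi_nf$. Consequently
\[ g_n\in\mathcal G_n^j,\qquad\norm{g_n}_j\lesssim e^{-s_1n\tau}\norm g_{j,s_1},\qquad g=\sum_ng_n\ \text{ in }L^2_{s_1}(\R_+). \]
The maps $g\mapsto g_n$ are linear, so
\begin{equation}\label{EqBlocks}
(\cJ^{s_1})^{1/2}\lesssim\sum_{m,n\ge0}e^{-s_1(m+n)\tau}\,\Gamma_{mn}.
\end{equation}

\emph{Step 2: neighbouring blocks.} If $\abs{m-n}\le2$, then $I_m\cup I_n\subset[a,a+T]$ for some $a\ge0$. For $g\in\mathcal G_m^0$ and $h\in\mathcal G_n^1$, each scalar product in $\Gamma(g,h)$ has a factor which vanishes on $[0,a]$. The operators $S_j^\ast$ commute with left shifts. Shifting $g$ and $h$ to the left by $a$ therefore changes neither $\Gamma(g,h)$ nor the norms. Hence $\Gamma_{mn}^2\le\cJ_T$.

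\emph{Step 3: distant blocks.} Let $m\ge n+3$, the other case being symmetric. Put $c=(m-1)\tau$, so that $I_n\subset[0,c-\tau]$. For $g\in\mathcal G_m^0$ set $\xi=(S_1^\ast B_0^\ast g)(c)$ and $x=e^{\tau A_1^\ast}\xi$. For $h\in\mathcal G_n^1$ the second scalar product in $\Gamma(g,h)$ vanishes, since its factors have disjoint supports. Therefore
\[ \Gamma(g,h)=\int_{I_n}\sca{e^{(c-\tau-t)A_1^\ast}x}{S_1^\ast B_1^\ast h(t)}\,dt. \]
Write $x=x'+x''$. The contribution of $x'$ is $\lesssim e^{\gamma m\tau}\sqrt\tau\norm{x'}\norm{S_1^\ast B_1^\ast h}_{L^2(\R_+)}$. The contribution of $x''$ equals $\int_{I_n}\sca{B_1S_1y''}h\,dt$ with $y''(t)={\bf 1}_{I_n}(t)e^{(c-\tau-t)A_1^\ast}x''$. By (B) for $A_1$ and $A_1^\ast$ it is $\lesssim e^{\gamma m\tau}\tau^{3/2}\norm{B_1x''}\norm h_{L^2}$. Optimising over the decomposition gives, with $\abs\cdot_\ast$ formed from $B_1$,
\[ \abs{\Gamma(g,h)}\lesssim e^{\gamma m\tau}\sqrt\tau\,\abs x_\ast\norm h_1. \]

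The shifted function $g^\flat=g(\cdot+c-\tau)$ is supported in $[\tau,3\tau]$ and satisfies $\norm{g^\flat}_0=\norm g_0$. For $h$ supported in $[0,\tau]$ we have in the same way
\[ \Gamma(g^\flat,h)=\int_0^\tau\sca{e^{(\tau-t)A_1^\ast}\xi}{S_1^\ast B_1^\ast h(t)}\,dt. \]
By Lemma \ref{LemObs}, the norm of the functional $\Gamma(g,\cdot)$ on $\mathcal G_n^1$ is thus $\lesssim e^{\gamma m\tau}$ times the norm of $\Gamma(g^\flat,\cdot)$ on functions supported in $[0,\tau]$. Summing the squares over an orthonormal basis of $\mathcal G_m^0$ yields $\Gamma_{mn}\lesssim e^{\gamma m\tau}\cJ_T^{1/2}$.

Altogether $\Gamma_{mn}\lesssim e^{\gamma(m+n)\tau}\cJ_T^{1/2}$ for all $m,n$. Insert this into \eqref{EqBlocks} and use $(s_1-\gamma)\tau=1/8$.
\end{proof}

\subsection{Proofs for Section \ref{SecSingle}}\label{SecProofSingle}

\begin{proof}[Proof of $\Isplit\lesssim\Idiag$ in Theorem \ref{ThmSingle}(b)]\

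\emph{Step 1: reduction to scalar $B_j$.} By Lemma \ref{LemMono} we may replace $B_j$ by $\sum_{k\in\mathbb Z}2^kP_{j,k}$, where $P_{j,k}={\bf 1}(2^k\le B_j<2^{k+1})$. These projections reduce $A_j$. Both functionals are then the sums over $k,l$ of their values for the pairs $(2^kP_{0,k},2^lP_{1,l})$. So we may assume that $B_j=\eps\kappa_jP_j$ with $\kappa_j>0$ and a reducing orthogonal projection $P_j$. All forms below are defined on $\mathcal D_0\times\mathcal D_1$, where $\mathcal D_j=P_j\dom(A_j)$.

\emph{Step 2: passing to the generators.} Put
\[ \fd(x,y)=\sca x{A_1y}-\sca{A_0^\ast x}y,\qquad\fd'(x,y)=\sca x{A_1^\ast y}-\sca{A_0x}y. \]
We suppress the argument $z$. For $\xi=(z-A_0)^\ast x$ and $\eta=(z-A_1)^\ast y$ a direct computation gives
\[ \sca\xi{(G_1-G_0)G_1^\ast\eta}=\fd(x,G_1y),\qquad\sca\xi{G_0(G_1-G_0)^\ast\eta}=\fd'(G_0x,y). \]
The operator $R_j=\kappa_j(z+\kappa_j-A_j)^{-1}$ has norm at most $M$. Together with \eqref{EqN} this shows
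\[ \kappa_0^{-2}\norm\xi^2+\norm{G_0^\ast\xi}^2=\kappa_0^{-2}\norm{(z-A_0)^\ast x}^2+\norm x^2\thicksim\norm{R_0^{-1}x}^2, \]
and likewise for $\eta$. The left-hand side is the squared norm in which $\xi$ is measured in both functionals. Define
\[ p_z(x,y)=\fd(R_0x,G_1R_1y),\qquad q_z(x,y)=\fd'(G_0R_0x,R_1y). \]
From now on, Hilbert-Schmidt norms refer to the norm of $H$. We have shown
\[ \Isplit\thicksim T\int\big(\norm{p_z}_{HS}^2+\norm{q_z}_{HS}^2\big)\abs{dz},\qquad\Idiag\thicksim T\int\norm{p_z+q_z}_{HS}^2\abs{dz}. \]

\emph{Step 3: the time domain.} Let $U_j(t)=e^{t(A_j-\sigma)}$ and $z=\sigma+i\omega$. The operators $R_j$ and $G_jR_j$ are the Fourier transforms in $\omega$ of $\kappa_je^{-\kappa_jt}U_j(t)$ and $(1-e^{-\kappa_jt})U_j(t)$, $t>0$. Define the forms
\begin{align*}
X&=\int_0^\infty\kappa_0e^{-\kappa_0a}\,\fd(U_0(a)\cdot,U_1(a)\cdot)\,da,\\
Y&=\int_0^\infty\kappa_0e^{-\kappa_0a}(1-e^{-\kappa_1a})\,\fd(U_0(a)\cdot,U_1(a)\cdot)\,da=\int_0^\infty\kappa_1e^{-(\kappa_0+\kappa_1)a}X(U_0(a)\cdot,U_1(a)\cdot)\,da,\\
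Y'&=\int_0^\infty\kappa_1e^{-\kappa_1a}(1-e^{-\kappa_0a})\,\fd'(U_0(a)\cdot,U_1(a)\cdot)\,da.
\end{align*}
They are continuous in the graph norms. The forms $p_z,q_z$ are the Fourier transforms of families $\check p_t,\check q_t$, $t\in\R$, which for $t>0$ satisfy
\begin{gather}
\check p_t=\big((1-e^{-\kappa_1t})X+e^{-\kappa_1t}Y\big)(\cdot,U_1(t)\cdot),\qquad\check p_{-t}=e^{-\kappa_0t}Y(U_0(t)\cdot,\cdot),\label{EqTime}\\
\check q_t=e^{-\kappa_1t}Y'(\cdot,U_1(t)\cdot).\nonumber
\end{gather}
Apply Plancherel's theorem entrywise, in orthonormal bases whose spans are dense in $\mathcal D_j$ for the graph norms. It remains to bound $\check p$ and $\check q$ by $k=\check p+\check q$ in $L^2(\R;HS)$.

\emph{Step 4: separating the two terms.} For $t>0$ the formulas above give
\[ k_{2t}-e^{-\kappa_1t}k_t(\cdot,U_1(t)\cdot)=(1-e^{-\kappa_1t})X(\cdot,U_1(2t)\cdot). \]
So $\psi(t)=(1-e^{-\kappa_1t})\norm{X(\cdot,U_1(t)\cdot)}_{HS}$ satisfies $\psi(2t)\le2\norm{k_{2t}}_{HS}+2M\norm{k_t}_{HS}$. The second formula for $Y$ and the inequality $\kappa_1ae^{-\kappa_1a}\le1-e^{-\kappa_1a}$ yield
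\[ e^{-\kappa_1t}\norm{Y(\cdot,U_1(t)\cdot)}_{HS}\le M\int_t^\infty\psi(a)\,\frac{da}a. \]
By Hardy's inequality the right-hand side has $L^2(\R_+)$-norm at most $2M\norm\psi_{L^2}$. Thus
\begin{equation}\label{EqSep}
\norm{\check p}_{L^2(\R_+;HS)}\lesssim\norm\psi_{L^2}\lesssim\norm k_{L^2(\R_+;HS)}.
\end{equation}
Exchanging the indices $0$ and $1$ turns $p_z(x,y)$ into $-\overline{q_z(y,x)}$ and reverses time. Hence also $\norm{\check q}_{L^2(\R_-;HS)}\lesssim\norm k_{L^2(\R_-;HS)}$. The triangle inequality now bounds $\check q$ on $\R_+$ and $\check p$ on $\R_-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorNormal}]
We may take $M=1$, and Theorem \ref{ThmSingle} gives $\cJ_T\thicksim\Isplit$. Note that $E_0(\Omega_0)(G_1-G_0)E_1(\Omega_1)=G_0D_\Omega G_1$. On these spectral subspaces $N_j$ and $G_j$ are boundedly invertible. So $\Isplit=\infty$ if some $D_\Omega$ is not a Hilbert-Schmidt operator. Otherwise put $\kappa_j=b_j/\eps$. The first term of $\Isplit$ equals $T\int w_{10}\,d\mu$, where
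\[ w_{10}=\int\frac{\abs{dz}}{(1+\kappa_0^{-2}\abs{z-a_0}^2)(1+\kappa_1^{-2}\abs{z-a_1}^2)\abs{z-a_1}^2}. \]
The second term is the same with the indices exchanged, and it involves the same measure $\mu$. This follows from the theorem of \citet{Weiss}: for bounded normal $L_0,L_1$ and any bounded $L$,
\[ \norm{LL_1-L_0L}_{HS}=\norm{LL_1^\ast-L_0^\ast L}_{HS}. \]
We apply it to $L_j=A_jE_j(\Omega_j)$ and $L=E_0(\Omega_0)E_1(\Omega_1)$.

It remains to prove $u_{10}\lesssim w_{10}\lesssim u_{10}+u_{01}$. We have $w_{10}\thicksim\norm{\check p}_{L^2(\R)}^2$ for the scalar version of \eqref{EqTime}, with $U_j(t)=e^{t(a_j-\sigma)}$, $\fd(x,y)=\bar xy$ and $\fd'=0$. With $s=2\sigma-\bar a_0-a_1$ we find
\[ X=\frac{\kappa_0}{\kappa_0+s},\qquad Y=\frac{\kappa_1X}{\kappa_0+\kappa_1+s},\qquad\abs s^2\thicksim r_j^2+\abs{a_1-a_0}^2\quad(j=0,1). \]
By \eqref{EqSep} with $k=\check p$, and by \eqref{EqTime},
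\begin{align*}
\norm{\check p}_{L^2(\R_+)}^2&\thicksim\abs X^2\int_0^\infty(1-e^{-\kappa_1t})^2e^{-2r_1t}dt\thicksim\frac{\kappa_0^2}{(\kappa_0+\abs s)^2}\,\frac{\kappa_1^2}{r_1(\kappa_1+r_1)^2}\thicksim u_{10},\\
\norm{\check p}_{L^2(\R_-)}^2&=\frac{\abs Y^2}{2(\kappa_0+r_0)}\lesssim\frac{\kappa_0^2}{r_0(\kappa_0+r_0)^2}\,\frac{\kappa_1^2}{(\kappa_1+\abs s)^2}\thicksim u_{01}.\qedhere
\end{align*}
\end{proof}

\subsection{Proofs for Section \ref{SecEx}}\label{SecProofCounter}

\begin{proof}[Proof of Proposition \ref{PropCounter}]
In (a)--(c) we take $T=1$, so that $\sigma=1$ and $\Id\preccurlyeq F_j\preccurlyeq(1+M^2)\Id$. The factors $F_j^{-1/2}$ can then be ignored. We write $z=1+i\omega$, $w=1+i\omega'$ and let $n\to\infty$.

(a) On $\R^2$ let $A_j=\bigl(\begin{smallmatrix}-n&0\\(-1)^jn&0\end{smallmatrix}\bigr)$, for which $M=2$. The matrix $K(z,w)$ has zero diagonal, and its other entries are at most $2/(n\abs z)$ and $2/(n\abs w)$ in modulus. So $\cJ_T\lesssim\cI\lesssim n^{-2}$. The lower right entry of $(G_1-G_0)G_1^\ast$ is $2n^2\abs z^{-2}\abs{z+n}^{-2}$, whence $\Isplit\gtrsim1$.

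(b) Let $O_0=\Id$ on $\R^2$, let $O_1$ be the rotation by $\pi/3$, and let $e$ be a unit vector. On $\R^2\oplus\R$ put
\[ A_j=\begin{pmatrix}\Id-nO_j&0\\ ne^\top&0\end{pmatrix},\qquad n\ge4. \]
Since $\norm{e^{t(\Id-nO_j)}}\le e^{-nt/4}$, we may take $M=5$. Set $g_j(x)=(ix+O_j)^{-1}$ and $\Sigma(x,x')=g_1(x)g_1(x')^\ast-g_0(x)g_0(x')^\ast$. Then
\[ K(z,w)=\begin{pmatrix}n^{-2}\Sigma&(n\bar w)^{-1}\Sigma e\\(nz)^{-1}e^\top\Sigma&(z\bar w)^{-1}e^\top\Sigma e\end{pmatrix},\qquad\Sigma=\Sigma(\omega/n,\omega'/n). \]
We have $\Sigma(0,0)=0$, hence $\norm{\Sigma(x,x)}\lesssim\abs x\wedge x^{-2}$. The function $e^\top\Sigma(x,x)e$ is even, hence of order at most $x^2\wedge1$. All entries of $K(z,z)$ are therefore $\lesssim n^{-2}\wedge\omega^{-2}$, and $\Idiag\lesssim n^{-3}$. On the other hand, a Taylor expansion gives
\[ e^\top\Sigma(x,x')e=\tfrac i2(x-x')+{\cal O}(x^2+x'^2). \]
Integrating over $\abs\omega,\abs{\omega'}\le1$ yields $\cJ_T\gtrsim\cI\gtrsim n^{-2}$.

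(c) On $\R^n$ let $B$ be the orthogonal projection onto $e_1$, and let $A_j=-2\Id+L_j$. Here $L_1e_1=0$ and $L_1e_{k+1}=e_k$, while $L_0$ agrees with $L_1$ except that $L_0e_n=0$. Then (P) holds with $M=2$. The only non-zero entry of $BK(z,w)B$ is $((z+2)(\bar w+2))^{-n}$, so $\cI\gtrsim10^{-2n}$. Further, $Q_1-Q_0=LL^\ast$, where $L$ is the convolution on $[0,1]$ with $e^{-2t}t^{n-1}/(n-1)!$. Since $Q_j\succcurlyeq\Id$, we get $\cJ_T\le((n-1)!)^{-4}$.

(d) On $L^2(\R)$ let $e^{tA_0^\ast}f=f(\cdot-t)$ and $e^{tA_1^\ast}=me^{tA_0^\ast}m^{-1}$, where $m$ is multiplication by $1+{\bf 1}_{[1,2]}$. Then $M=2$. Let $B$ be the orthogonal projection onto $b={\bf 1}_{[0,1]}$, and let $T\to\infty$.

We have $S_1^\ast B^\ast=mS_0^\ast B^\ast$. For $g(t)={\bf 1}_{[0,1]}(t)b$ this gives $\Gamma(g,g)>0$. Hence $\cJ_T\ge\cJ_1>0$ for $T\ge1$.

Next, $G_1(z)^\ast b=mG_0(z)^\ast b$. For $x\ge1$ we have $(G_0(z)^\ast b)(x)=\phi(z)e^{-\bar zx}$ with $\phi(z)=(e^{\bar z}-1)/\bar z$. Thus
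\[ \sca b{F_j(z)b}\gtrsim1+T\abs{\phi(z)}^2,\qquad\abs{\sca b{K(z,w)b}}\le3\abs{\phi(z)}\abs{\phi(w)}. \]
Put $\psi(z)=T^{-1}\wedge\abs z^{-2}$. Since $\abs{\phi(z)}\lesssim\abs z^{-1}$, Young's inequality yields
\[ \cI\lesssim\iint\frac{\psi(z)\psi(w)}{\abs{z+\bar w}^2}\,\abs{dz}\,\abs{dw}\lesssim T\int\psi(z)^2\abs{dz}\lesssim T^{-1/2}.\qedhere \]
\end{proof}

\end{document}
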